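\documentclass[final,3p]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\hin}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\journal{arXiv}

\begin{document}

\begin{frontmatter}

\title{A short proof of the rigidity of closed CSL submanifolds in the unit sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contact stationary Legendrian (CSL) submanifolds are the Legendrian submanifolds whose volume is critical under contact deformations. Luo and Sun proved two optimal pinching theorems for closed CSL submanifolds of $\mathbb{S}^{2n+1}$. We give a short and self-contained proof of both. The main step is to subtract from the second fundamental form that of a Calabi product with the same mean curvature vector. Under the pinching condition, and for $n\geq3$, the Ricci term in Bochner's formula controls the whole difference, so no equality case has to be analysed. We use no earlier gap theorem, matrix inequality or classification theorem.
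\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{CSL submanifolds in the unit sphere}
Let $\phi:M^n\to\mathbb{S}^{2n+1}\subset\mathbb{C}^{n+1}$ be an immersion of a connected manifold, with second fundamental form $\BB$ and mean curvature vector $\HH=\operatorname{tr}\BB$, and let $J$ be multiplication by $\ii=\sqrt{-1}$. The immersion is \emph{Legendrian} if $J\phi$ is normal to $M$. It is \emph{contact stationary Legendrian} (CSL) if in addition
\begin{align*}
\Div(J\HH)=0.
\end{align*}
This equation says that the volume is critical under Legendrian deformations. The notion is due to Iriyeh (\cite{Ir}) and Castro, Li and Urbano (\cite{CLU}), and is the contact counterpart of Oh's Hamiltonian minimal Lagrangian submanifolds (\cite{Oh}). Examples include all minimal Legendrian submanifolds, and the Calabi tori and Calabi products recalled in the appendix.

\subsection{Gap theorems for closed Legendrian submanifolds}
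Simons (\cite{Si}) discovered that a closed minimal submanifold of a sphere is totally geodesic once $\abs{\BB}^2$ is small. In higher codimension his constant was improved by Li and Li (\cite{LiLi}) and by Chen and Xu (\cite{CX}). For Legendrian surfaces the sharp constant was found in \cite{YKM}.

\begin{known}[Yamaguchi--Kon--Miyahara]\label{known:YKM}
On a closed minimal Legendrian surface in $\mathbb{S}^5$, the bound $\abs{\BB}^2\leq2$ forces $\abs{\BB}^2\equiv0$ or $\abs{\BB}^2\equiv2$.
\end{known}

Luo (\cite{Luo}) took up this problem for CSL surfaces, and Luo and Sun (\cite{LS}) then treated CSL submanifolds of every dimension. They also conjectured that $(n-1)(n+2)/n$ is the sharp constant in the minimal case, which Luo, Sun and Yin prove in the recent preprint \cite{LSY26}. Cui and Sun (\cite{CS}) derive a sphere theorem from the pinching condition of \cite{LS}. These two preprints recall the theorem of Luo and Sun, but address different questions.

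\subsection{Main results}
Our purpose is to give a simpler proof of the two main theorems of \cite{LS}. For $h\geq0$ put
\begin{align*}
\delta_n(h)=\frac{(n-1)(n+2)}{n}+\frac{n^2+3n-2}{2n^2}h^2-\frac{(n-1)(n-2)}{2n^2}h\sqrt{4n+h^2}.
\end{align*}

\begin{theorem}[Luo--Sun]\label{thm:A}
Let $M^n$, $n\geq2$, be a closed CSL submanifold of $\mathbb{S}^{2n+1}$ with
\begin{align}\label{eq:pinch}
\abs{\BB}^2\leq\delta_n(\abs{\HH}).
\end{align}
\begin{enumerate}
\item For $n=2$, $M$ is totally geodesic or a Calabi torus.
\item For $n\geq3$, $M$ is minimal or a Calabi product of a totally geodesic Legendrian sphere and a point.
\end{enumerate}
\end{theorem}

\begin{theorem}[Luo--Sun]\label{thm:B}
A closed CSL submanifold $M^n$ of $\mathbb{S}^{2n+1}$, $n\geq3$, is totally geodesic whenever
\begin{align}\label{eq:pinch2}
\abs{\BB}^2\leq\frac{4(n-1)}{n}+\frac{3n-2}{n^2}\abs{\HH}^2.
\end{align}
\end{theorem}

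Saying that $M$ is one of the examples means that, up to a unitary transformation and a reparametrization, the lift of $\phi$ to the universal cover is \eqref{eq:torus} or \eqref{eq:product}.

As in \cite{LS}, we start from Bochner's formula for $J\HH$. The new point is how we use \eqref{eq:pinch}. Its right side is $\abs{\tau}^2$, where $\tau$ is the cubic form of a Calabi product with the same mean curvature vector as $M$. We therefore expand the cubic form $\sigma$ of $M$ around $\tau$. For $n\geq3$ and $\HH\neq0$, a few lines then give
\begin{align*}
\Ric(J\HH,J\HH)\geq C\abs{\sigma-\tau}^2,\qquad C=C(n,\abs{\HH})>0.
\end{align*}
Bochner's formula yields at once that $J\HH$ is parallel and that $\sigma=\tau$, and the immersion can be written down.

\begin{rem}
Several ingredients come from earlier work. Lemma~\ref{lem:tracefree} occurs within the proof of \cite[Lemma 4.1]{LS} and as \cite[Lemma 2.1]{LSY26}. We reprove it by a cruder estimate and do not need its equality case. That Calabi products attain the bound $\delta_n$ was shown in \cite{LS}, and formula \eqref{eq:delta} is recorded in \cite{CS}. The step $\nabla\sigma=0$ in Section~\ref{sec:surface} is the surface case of a result of Urbano (\cite{Ur}) and Ohnita (\cite{On}). For Theorem~\ref{thm:B} we use Ros' maximum principle on the unit tangent bundle (\cite{Ros}), which was applied to such problems in \cite{Ga, Xia, LSY19}. In particular the first line of \eqref{eq:max} appears in \cite{LSY19}.
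\end{rem}

\textbf{Organization:} Section~\ref{sec:prelim} collects the structure equations. Section~\ref{sec:surface} proves Theorem~\ref{thm:A} for surfaces. Section~\ref{sec:higher} proves it for $n\geq3$ and then proves Theorem~\ref{thm:B}. Section~\ref{sec:discussion} compares the argument with the original one, and the appendix defines the examples.

\section{Preliminaries}\label{sec:prelim}
The material of this section is standard; see \cite{Bl} for background.

\subsection{Legendrian submanifolds}
We identify tangent vectors with their images in $\mathbb{C}^{n+1}$, and write $\partial$ for the flat derivative and $\hin{\cdot}{\cdot}$ for the real inner product. Differentiating $\hin{J\phi}{Y}=0$ gives $\hin{JX}{Y}+\hin{J\phi}{\BB(X,Y)}=0$. One term is skew and the other is symmetric, so both vanish. Hence $(\phi,e_1,\dots,e_n)$ is a unitary basis of $\mathbb{C}^{n+1}$ for every orthonormal tangent frame $\{e_j\}$. With $\sigma(X,Y,Z)=\hin{\BB(X,Y)}{JZ}$ we have
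\begin{align}\label{eq:structure}
\partial_X\phi=X,\qquad \partial_XY=\nabla_XY+\ii\sum_k\sigma(X,Y,e_k)e_k-\hin{X}{Y}\phi.
\end{align}
Differentiating $\hin{JY}{Z}=0$ shows that $\sigma$ is totally symmetric, and by the Codazzi equation so is $\nabla\sigma$. Put $\mu_k=\sum_j\sigma_{jjk}$. Then $\mu$ is dual to $-J\HH$, and $\abs{\sigma}=\abs{\BB}$, $\abs{\mu}=\abs{\HH}$. By the Gauss equation, the sectional and Ricci curvatures are
\begin{align}\label{eq:gauss}
K_{1j}=1+\sum_k\left(\sigma_{11k}\sigma_{jjk}-\sigma_{1jk}^2\right)\quad(j\geq2),\qquad
\Ric_{11}=n-1+\sum_k\sigma_{11k}\mu_k-\sum_{j,k}\sigma_{1jk}^2.
\end{align}

We need one instance of the Ricci identity. Fix $j\geq2$. With the convention $R_{1j1j}=K_{1j}$,
\begin{align*}
\sigma_{111,jj}-\sigma_{1jj,11}=\sigma_{11j,1j}-\sigma_{11j,j1}=2\sum_k\sigma_{1jk}R_{k11j}+\sum_k\sigma_{11k}R_{kj1j}.
\end{align*}
Suppose that $\sigma_{11k}=\sigma_{1jk}=0$ for all $k\notin\{1,j\}$ at the point considered; this is no restriction when $n=2$. Then
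\begin{align}\label{eq:commute}
\sigma_{111,jj}-\sigma_{1jj,11}=(\sigma_{111}-2\sigma_{1jj})K_{1j}.
\end{align}

\subsection{CSL submanifolds}
The form $\mu$ is closed because $\nabla\sigma$ is symmetric, and the CSL equation says that it is coclosed. So on a closed CSL submanifold, Bochner's formula for harmonic $1$-forms gives
\begin{align}\label{eq:bochner}
\int_M\left(\abs{\nabla\mu}^2+\Ric(\mu,\mu)\right)=0.
\end{align}

\section{Rigidity of closed CSL surfaces}\label{sec:surface}

\begin{proof}[Proof of Theorem~\ref{thm:A} for $n=2$]
Since $\delta_2(h)=2+h^2$, the Gauss curvature satisfies $2K=2+\abs{\HH}^2-\abs{\BB}^2\geq0$. By \eqref{eq:bochner}, $\nabla\mu=0$ and $K\mu=0$. In any orthonormal basis, \eqref{eq:commute} now gives
\begin{align*}
(\Delta\sigma)_{111}=\mu_{1,11}+K(3\sigma_{111}-2\mu_1)=3K\sigma_{111}.
\end{align*}
As $e_1$ is arbitrary, $\Delta\sigma=3K\sigma$, and so $\int_M(\abs{\nabla\sigma}^2+3K\abs{\sigma}^2)=0$. Thus $\nabla\sigma=0$, and $M$ is totally geodesic or flat.

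In the flat case the universal cover is the Euclidean $(x,y)$-plane. By \eqref{eq:structure}, the unitary matrix $U=(\phi,\phi_x,\phi_y)$ satisfies $U_x=UP$ and $U_y=UQ$ with constant skew-Hermitian matrices $P,Q$. They commute because $U_{xy}=U_{yx}$, so $U=U(0)\exp(xP+yQ)$. Diagonalizing $P$ and $Q$ simultaneously, we obtain, after a unitary transformation,
\begin{align*}
\phi=\left(a_1\ee^{\ii\theta_1},a_2\ee^{\ii\theta_2},a_3\ee^{\ii\theta_3}\right)
\end{align*}
with constants $a_k\geq0$ and real linear functions $\theta_k(x,y)$. No $a_k$ vanishes, since $U$ is invertible. We may therefore write $(a_1,a_2,a_3)=(r_1r_3,r_1r_4,r_2)$ with $r_k>0$ and $r_1^2+r_2^2=r_3^2+r_4^2=1$. Because $\phi$ is a Legendrian immersion, $(\theta_1,\theta_2,\theta_3)$ is a linear parametrization of the plane $\sum_ka_k^2\theta_k=0$. The three phases in \eqref{eq:torus} parametrize the same plane. Hence $\phi$ becomes \eqref{eq:torus} after a linear change of variables.
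\end{proof}

\section{Rigidity of closed CSL submanifolds of higher dimension}\label{sec:higher}
Throughout this section $n\geq3$. For a symmetric $3$-tensor $T$ and an orthonormal basis, $T_1$ denotes the matrix $(T_{1jk})_{1\leq j,k\leq n}$.

\begin{lem}\label{lem:tracefree}
If $T$ is trace free, then $\abs{T_1}^2\leq\frac{n}{n+2}\abs{T}^2$.
\end{lem}

\begin{proof}
Let $s_0=T_{111}^2$, $s_1=\sum T_{11j}^2$, $s_2=\sum T_{1jk}^2$ and $s_3=\sum T_{jkl}^2$, with sums over $j,k,l\geq2$. Then $\abs{T}^2=s_0+3s_1+3s_2+s_3$ and $\abs{T_1}^2=s_0+2s_1+s_2$. Since $T_{11m}=-\sum_{k\geq2}T_{kkm}$ for every $m$, the Cauchy--Schwarz inequality gives $s_0\leq(n-1)s_2$ and $s_1\leq(n-1)s_3$. Therefore
\[
n\abs{T}^2-(n+2)\abs{T_1}^2=2\left((n-1)s_2-s_0\right)+(ns_3-s_1)+(n-3)s_1\geq0.\qedhere
\]
\end{proof}

Write $h=\abs{\HH}$ and define $\lambda>0$ by $h=n\lambda-\lambda^{-1}$. Then $\sqrt{4n+h^2}=n\lambda+\lambda^{-1}$, and substitution gives
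\begin{align}\label{eq:delta}
\delta_n(h)=(3n-2)\lambda^2-2+\lambda^{-2}=\left(\lambda-\lambda^{-1}\right)^2+3(n-1)\lambda^2.
\end{align}
At a point where $h>0$, choose an orthonormal basis with $e_1=-J\HH/h$. Let $\tau$ be the symmetric $3$-tensor with
\begin{align}\label{eq:tau}
\tau_{111}=\lambda-\lambda^{-1},\qquad\tau_{1jk}=\lambda\delta_{jk},\qquad\tau_{11j}=\tau_{jkl}=0\qquad(j,k,l\geq2).
\end{align}
Its trace is $(h,0,\dots,0)=\mu$, and $\abs{\tau}^2=\delta_n(h)$ by \eqref{eq:delta}. So \eqref{eq:pinch} says exactly that $\abs{\sigma}\leq\abs{\tau}$.

\begin{lem}\label{lem:key}
At a point where $h>0$ and \eqref{eq:pinch} holds,
\begin{align*}
\Ric_{11}\geq\frac{(n-2)h}{2(n+2)(2\lambda+\lambda^{-1})}\abs{\sigma-\tau}^2.
\end{align*}
\end{lem}

\begin{proof}
The tensor $T=\sigma-\tau$ is trace free. Put $d=T_{111}=-\sum_{j\geq2}T_{1jj}$. By \eqref{eq:tau},
\begin{align*}
\hin{\tau}{T}=-(2\lambda+\lambda^{-1})d,\qquad\hin{\tau_1}{T_1}=-\lambda^{-1}d.
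\end{align*}
Hence the assumption $\abs{\tau+T}^2\leq\abs{\tau}^2$ becomes
\begin{align}\label{eq:ball}
\abs{T}^2\leq2(2\lambda+\lambda^{-1})d.
\end{align}
By \eqref{eq:gauss}, $\Ric_{11}=n-1+h(\tau_{111}+d)-\abs{\tau_1+T_1}^2$. The terms not involving $T$ add up to $(n-1)(1+\lambda\tau_{111}-\lambda^2)=0$. Using Lemma~\ref{lem:tracefree} and \eqref{eq:ball}, we get
\begin{align*}
\Ric_{11}=(n\lambda+\lambda^{-1})d-\abs{T_1}^2
\geq\left(n\lambda+\lambda^{-1}-\frac{2n}{n+2}(2\lambda+\lambda^{-1})\right)d=\frac{n-2}{n+2}\,hd.
\end{align*}
A second use of \eqref{eq:ball} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} for $n\geq3$]
By Lemma~\ref{lem:key}, $\Ric(\mu,\mu)\geq0$ everywhere. So \eqref{eq:bochner} gives $\nabla\mu=0$ and $\Ric(\mu,\mu)=0$. Suppose that $M$ is not minimal. Then $h$ and $\lambda$ are positive constants, $e_1$ is a parallel vector field, and Lemma~\ref{lem:key} gives $\sigma=\tau$.

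It remains to integrate. Pass to the universal cover $\tilde M$, where $e_1=\nabla t$ for a function $t$. For every $X$ and every tangent field $Y\perp e_1$, equations \eqref{eq:structure} and \eqref{eq:tau} give
\begin{align*}
\partial_Xe_1&=\ii\lambda X-\dif t(X)\left(\phi+\ii\lambda^{-1}e_1\right),\\
\partial_XY&=\nabla_XY+\ii\lambda\,\dif t(X)Y-\hin{X}{Y}\left(\phi-\ii\lambda e_1\right).
\end{align*}
Let $r_1=(1+\lambda^2)^{-1/2}$ and $r_2=\lambda r_1$, and rescale the two vectors in parentheses to
\begin{align*}
c=\ee^{\ii t/\lambda}(r_2\phi+\ii r_1e_1),\qquad F=\ee^{-\ii\lambda t}(r_1\phi-\ii r_2e_1).
\end{align*}
Together with $\partial_X\phi=X$, the equations become
\begin{align}\label{eq:integrate}
\partial_Xc=0,\qquad
r_1\partial_XF=\ee^{-\ii\lambda t}\left(X-\dif t(X)e_1\right),\qquad
\partial_X\left(\ee^{-\ii\lambda t}Y\right)=\ee^{-\ii\lambda t}\nabla_XY-r_1^{-1}\hin{X}{Y}F.
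\end{align}
Here $\nabla_XY\perp e_1$. Thus $c$ is constant, and so is the real span $L$ of $F,\ee^{-\ii\lambda t}e_2,\dots,\ee^{-\ii\lambda t}e_n$. These $n$ vectors and $c$ form a unitary basis, so after a unitary transformation $L=\mathbb{R}^n\times\{0\}$ and $c=(0,\dots,0,1)$. Then $F$ takes values in $\mathbb{S}^{n-1}\subset\mathbb{R}^n$, and
\begin{align*}
\phi=r_1\ee^{\ii\lambda t}F+r_2\ee^{-\ii t/\lambda}c=\left(r_1\ee^{\ii\lambda t}F,\ r_2\ee^{-\ii t/\lambda}\right).
\end{align*}
By \eqref{eq:integrate}, $(t,r_1F)$ is a local isometry from the complete manifold $\tilde M$ to the simply connected cylinder $\mathbb{R}\times\mathbb{S}^{n-1}(r_1)$, hence an isometry. So $\phi$ is the Calabi product \eqref{eq:product}.
\end{proof}

We now deduce the second theorem.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:delta},
\begin{align*}
\delta_n(h)-\frac{4(n-1)}{n}-\frac{3n-2}{n^2}h^2=\frac{(n-1)(n-2)}{n^2\lambda^2}>0.
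\end{align*}
So \eqref{eq:pinch} holds strictly, which rules out $\sigma=\tau$ in the preceding proof. Hence $M$ is minimal and $\abs{\sigma}^2\leq4(n-1)/n$.

Suppose that $\sigma\not\equiv0$, and let $a>0$ be the maximum of $\sigma(u,u,u)$ on the unit tangent bundle. Let $u$ be any maximizer. Parallel transport of $u$ along geodesics shows that the quadratic form $q_u(X)=(\nabla^2_{X,X}\sigma)(u,u,u)$ is nonpositive. Also $u$ is an eigenvector of $\sigma(u,\cdot,\cdot)$, so there is an orthonormal basis with $e_1=u$ and $\sigma_1=\operatorname{diag}(a,b_2,\dots,b_n)$. Putting $s=\sum b_j^2$, we have
\begin{align*}
\sum b_j=-a,\qquad a^2+3s\leq\abs{\sigma}^2\leq\frac{4(n-1)}{n}.
\end{align*}
For $j\geq2$, the unit vectors $u_\pm=\frac12(-e_1\pm\sqrt3e_j)$ satisfy
\begin{align}\label{eq:three}
S(u_+,u_+,u_+)+S(u_-,u_-,u_-)=-\tfrac14\left(S_{111}+9S_{1jj}\right)
\end{align}
for every symmetric $3$-tensor $S$. Taking $S=\sigma$ shows that $b_j\geq-a$, with equality only if both $u_\pm$ are maximizers. Now sum \eqref{eq:commute} over $j\geq2$, using $\mu=0$ and $K_{1j}=1+ab_j-b_j^2$:
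\begin{equation}\label{eq:max}
\begin{split}
0\geq\operatorname{tr}q_u=\sum(a-2b_j)(1+ab_j-b_j^2)&=(n+1)a-a^3-3as+2\sum b_j^3\\
&\geq a\left(n+1-a^2-5s\right).
\end{split}
\end{equation}
For $n\geq4$ this is impossible, because $a^2+5s<\frac53(a^2+3s)\leq\frac{20(n-1)}{3n}\leq n+1$.

Let $n=3$. From $b_2+b_3=-a$ and $b_j\geq-a$ we get $b_2,b_3\leq0$. So $s=a^2-2b_2b_3\leq a^2$ and
\begin{align*}
a^2+5s\leq\tfrac32(a^2+3s)\leq4.
\end{align*}
By \eqref{eq:max} these are equalities and $\operatorname{tr}q_u=0$. Thus $q_u=0$, and this holds for every maximizer $u$. Moreover $s=a^2=\frac23$ and, say, $b_2=-a$. For $j=2$ the vectors $u_\pm$ are then maximizers too, so $q_{e_1}=q_{u_+}=q_{u_-}=0$. In particular $\sigma_{111,22}=0$, and \eqref{eq:three} with $S=\nabla^2_{e_1,e_1}\sigma$ gives $\sigma_{122,11}=0$. Now \eqref{eq:commute} reads $0=3a(1-2a^2)=-a$, a contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}
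We indicate which parts of the proof in \cite{LS} are no longer needed.

For $n\geq3$, Luo and Sun estimate $\Ric_{11}$ through the trace-free part of $\sigma$. This leads to an inequality involving square roots, which has to be matched with \eqref{eq:pinch} and whose equality cases have to be followed through. They then apply Simons' identity to show that the remaining components of $\sigma$ are constant, and identify $M$ by comparison with the examples, referring to Li and Wang (\cite{LW}). Here Lemma~\ref{lem:key} gives the sign, the equality case and the constancy together, and \eqref{eq:integrate} gives the immersion. (A direct integration is also used for the minimal case in \cite{LSY26}.)

For $n=2$, they quote Theorem~\ref{known:YKM} in the minimal case, and otherwise compute the Laplacian of an auxiliary function from Simons' identity. Keeping the curvature term in its intrinsic form, $\Delta\sigma=3K\sigma$, treats both cases at once and reproves Theorem~\ref{known:YKM}.

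For Theorem~\ref{thm:B}, they use the matrix inequality of \cite{LiLi, CX} and the analysis of its equality case. The proof above needs only \eqref{eq:commute} at a maximum point.

\appendix
\section{Examples}
We use the parameters of \cite[Appendix]{LS} and write the immersions on their universal covers. They descend to closed manifolds for suitable values of the parameters.

\subsection{Calabi tori}
Given $r_1,\dots,r_4>0$ with $r_1^2+r_2^2=r_3^2+r_4^2=1$, the Calabi torus is the immersion $\mathbb{R}^2\to\mathbb{S}^5$,
\begin{align}\label{eq:torus}
(t,s)\mapsto\left(r_1r_3\,\ee^{\ii\left(\frac{r_2}{r_1}t+\frac{r_4}{r_3}s\right)},\ r_1r_4\,\ee^{\ii\left(\frac{r_2}{r_1}t-\frac{r_3}{r_4}s\right)},\ r_2\,\ee^{-\ii\frac{r_1}{r_2}t}\right).
\end{align}

\subsection{Calabi products}
Given $r_1,r_2>0$ with $r_1^2+r_2^2=1$, the Calabi product of the totally geodesic Legendrian sphere $\mathbb{S}^{n-1}\subset\mathbb{R}^n\subset\mathbb{C}^n$ and a point is the immersion $\mathbb{R}\times\mathbb{S}^{n-1}\to\mathbb{S}^{2n+1}$,
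\begin{align}\label{eq:product}
(t,x)\mapsto\left(r_1\ee^{\ii\frac{r_2}{r_1}t}x,\ r_2\ee^{-\ii\frac{r_1}{r_2}t}\right).
\end{align}
Its cubic form is \eqref{eq:tau}, with $e_1=\partial/\partial t$ and $\lambda=r_2/r_1$.

\end{document}
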